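\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Theorem~\ref{thm-main}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\DeclareMathOperator{\upper}{\mathcal{U}}
\DeclareMathOperator{\alex}{\mathcal{A}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Pf}{\mathcal{P}_\mathrm{f}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\bs}[1]{\mathbf{#1}}

\title[Finite sets, Noetherian spaces, and arithmetical comprehension]
{Finite sets, Noetherian spaces, and arithmetical comprehension: a short proof}
\author{Claude}
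\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frittaion, Hendtlass, Marcone, Shafer, and Van der Meeren considered five
spaces of subsets of a quasi-order $Q$. For each of them, they proved that
the statement ``if $Q$ is a well-quasi-order, then the space is Noetherian''
is equivalent to $\aca$ over $\rca$. We give a short, self-contained proof of
their theorem. The forward implications are proved together, using bases
indexed by the finite subsets of $Q$. The reversals all come from one explicit
set of strings, ordered from left to right.
\end{abstract}

\maketitle

\section{Introduction}

A topological space is \emph{Noetherian} if each of its open sets is compact.
A quasi-order $Q$ is a \emph{well-quasi-order} (\emph{wqo}) if it has no
infinite bad sequence, where a finite or infinite sequence $(q_n)$ is
\emph{bad} if $q_m \nleq_Q q_n$ whenever $m<n$. We are interested in the
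axioms needed to pass from a wqo to a Noetherian space of its subsets.

Write $\Ps(Q)$ for the power set of $Q$ and $\Pf(Q)$ for the set of finite
subsets of $Q$. The downward and upward closures of $X \subseteq Q$ are $X\da$
and $X\ua$.

\begin{Definition}
Let $Q$ be a quasi-order. The \emph{Hoare} and \emph{Smyth} quasi-orders on
the subsets of $Q$ are given, respectively, by
\[
X \leq_Q^\flat Y \iff X \subseteq Y\da
\qquad\text{and}\qquad
X \leq_Q^\sharp Y \iff Y \subseteq X\ua .
\]
A superscript $\flat$ or $\sharp$ on $\Ps(Q)$ or $\Pf(Q)$ indicates which of
the two is in use.
\end{Definition}

\begin{Definition}
Let $P$ be a quasi-order. The space $\alex(P)$ is $P$ with the
\emph{Alexandroff topology}, in which the open sets are the upward closed
sets. The space $\upper(P)$ is $P$ with the \emph{upper topology}, which has
as a base the sets $P \setminus E\da$ with $E$ finite.
\end{Definition}

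If $Q$ is a wqo, then so is $\Pf^\flat(Q)$ \cite{Hig}, whereas $\Ps^\flat(Q)$,
$\Ps^\sharp(Q)$, and $\Pf^\sharp(Q)$ can all fail to be. It follows from work
of Goubault-Larrecq \cite{GL07} that the upper topologies of all four are
Noetherian. Frittaion, Hendtlass, Marcone, Shafer, and Van der Meeren
determined the strength of these facts in \cite[Theorem~4.7]{FHMSV}, which is
the theorem that we reprove.

\begin{MainTheorem}
Over $\rca$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\aca$.
\item $\alex(\Pf^\flat(Q))$ is Noetherian for every wqo $Q$.
\item $\upper(\Pf^\flat(Q))$ is Noetherian for every wqo $Q$.
\item $\upper(\Pf^\sharp(Q))$ is Noetherian for every wqo $Q$.
\item $\upper(\Ps^\flat(Q))$ is Noetherian for every wqo $Q$.
\item $\upper(\Ps^\sharp(Q))$ is Noetherian for every wqo $Q$.
\end{enumerate}
\end{MainTheorem}

The only earlier proof that we know is the original one; see
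\cite[Section~7]{Mar20} for a later survey. Its forward direction quotes from
\cite{Mar05} that $\aca$ proves $\Pf^\flat(Q)$ to be a wqo, treats the two
uncountable spaces by separate arguments, and translates closed sets from the
countable spaces to the uncountable ones. Its reversals use partial orders
$\Xi_f(P,x)$, built in stages by inserting copies of a finite order $P$
according to the true stages of an injection $f$. After an inductive analysis
of this construction, the $\flat$ and $\sharp$ cases are handled with
different orders $P$ and different sequences of closed sets, and the $\sharp$
case takes three further inductive claims.

Two observations let us do without this machinery. The first is that each of
the five spaces has a base $(B_{\bs a})_{\bs a \in \Pf(Q)}$ in which
$B_{\bs a}$ shrinks as $\bs a$ grows in the \emph{Hoare} order. This is so
even for the two spaces defined from the Smyth order. As a result, $\rca$
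proves that all five spaces are Noetherian if $\Pf^\flat(Q)$ is a wqo, and it
proves the converse for each space other than $\upper(\Pf^\flat(Q))$. These
implications hold for each individual $Q$. So the $\sharp$ spaces need no
construction of their own, and no translation between spaces is required.

The second observation is that initial segments of the usual approximations to
the range of $f$, ordered by ``lies to the left of'', are already enough for
the reversal. Adding one leaf to each string takes care of the exceptional
space $\upper(\Pf^\flat(Q))$. The order and the open sets are given by
explicit formulas, and they are verified by looking at the first place where
two approximations differ.

Several ingredients are borrowed. The plan of the reversal is that of
\cite{FHMSV}: find an order whose bad sequences compute the range of $f$, and
over which the spaces fail effectively to be Noetherian. That plan in turn
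extends the use of linear orders of type $\omega+\omega^*$ in \cite{MS}. The
left-to-right order is familiar from priority arguments on trees \cite{Soa}.
Freund and Uftring \cite[Theorem~3.3]{FU} use a different order on strings, in
which refuted guesses lie below longer strings, to characterize weak
K\H{o}nig's lemma. Testing whether a space is Noetherian by bad sequences of
basic open sets is standard \cite[Section~9.7]{GL13}, and so is passing
between the Smyth and Hoare orders by complementation (see \cite{Mar01} for a
comparison of the two orders). Proposition~\ref{prop-finite} is a known
result, and we include a standard pigeonhole proof, similar in pattern to the
proof of \cite[Theorem~3.21]{FHMSV}.

Section~\ref{sec-background} fixes the coding of the spaces.
Section~\ref{sec-spaces} relates them to $\Pf^\flat(Q)$ and gives the forward
implications. Section~\ref{sec-reversal} contains the reversal and completes
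the proof.

\section{Background}\label{sec-background}

\subsection{Reverse mathematics}

The system $\rca$ has $\Delta^0_1$ comprehension and $\Sigma^0_1$ induction,
and $\aca$ adds comprehension for arithmetical formulas; see \cite{Sim}. The
system named at the head of a statement is the one in which it is made or
proved. Quasi-orders $Q$ have subsets of $\Nb$ as domains, and finite sets and
strings are coded by numbers. We use the usual criterion for $\aca$.

\begin{Lemma}[{\cite[Lemma~III.1.3]{Sim}}]\label{lem-range}
Over $\rca$, $\aca$ is equivalent to the statement that the range of every
injection $f \colon \Nb \to \Nb$ exists.
\end{Lemma}

We also build sequences \emph{by search} in $\rca$. Suppose that a
$\Sigma^0_1$ property of finite sequences holds of the empty sequence, and
that every sequence with the property has a one-term extension with the
property. Then there is an infinite sequence whose finite initial segments all
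have the property. Indeed, at each step we look for the least pair consisting
of a next term and a witness, and $\Sigma^0_1$ induction shows that every step
is completed.

\subsection{The five spaces in second-order arithmetic}

We use the codings of \cite[Definitions~3.4, 3.14, and~3.16]{FHMSV}, which for
the countable spaces follow Dorais \cite{Dor}. Each space has a set $I$ of
indices and a basic open set $U_i$ for every $i \in I$, as follows.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
Space & Points & Indices & $X$ is in the basic open set if \\
\hline
$\alex(\Pf^\flat(Q))$ & $X \in \Pf(Q)$ & $\bs a \in \Pf(Q)$
  & $\bs a \subseteq X\da$ \\
$\upper(\Ps^\flat(Q))$ & $X \subseteq Q$ & $\bs a \in \Pf(Q)$
  & $\bs a \subseteq X\da$ \\
$\upper(\Ps^\sharp(Q))$ & $X \subseteq Q$ & $\bs a \in \Pf(Q)$
  & $\bs a \cap X\ua = \emptyset$ \\
$\upper(\Pf^\flat(Q))$ & $X \in \Pf(Q)$ & $E \in \Pf(\Pf(Q))$
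  & $(\forall \bs e \in E)(X \nleq_Q^\flat \bs e)$ \\
$\upper(\Pf^\sharp(Q))$ & $X \in \Pf(Q)$ & $E \in \Pf(\Pf(Q))$
  & $(\forall \bs e \in E)(X \nleq_Q^\sharp \bs e)$ \\
\hline
\end{tabular}
\end{center}

We call these \emph{the five spaces over $Q$}. Statements about $X\da$,
$X\ua$, and collections of points abbreviate the evident formulas; these
objects are not assumed to exist as sets.

\begin{Definition}[$\rca$]\label{def-noeth}
A function $h \colon \Nb \to \Pf(I)$ codes the \emph{effectively open set}
$G_h = \bigcup_{n \in \Nb}\bigcup_{i \in h(n)} U_i$. Put
$G_h^N = \bigcup_{n<N}\bigcup_{i \in h(n)} U_i$. The space is
\emph{Noetherian} if for every $h$ there is an $N$ with $G_h = G_h^N$.
\end{Definition}

Taking $h(n) = \{i_n\}$, we see that a space is not Noetherian if there is a
sequence of indices $(i_n)_{n \in \Nb}$ such that
\begin{equation}\label{eq-escape}
U_{i_n} \nsubseteq \bigcup_{m<n} U_{i_m} \qquad\text{for every } n.
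\end{equation}

Definition~\ref{def-noeth} is item (ii) in the lists of equivalent conditions
that define ``Noetherian'' in \cite[Propositions~3.2 and~3.12]{FHMSV}. Our
proof of Theorem~\ref{thm-main} serves equally well if one prefers the
ascending chain condition on effectively open sets. In the forward direction,
apply Definition~\ref{def-noeth} to the union of the chain. In the reverse
direction we always establish \eqref{eq-escape}, and then the finite unions
$\bigcup_{m<n} U_{i_m}$ form a strictly ascending chain.

\section{Noetherian spaces and finite sets}\label{sec-spaces}

\subsection{A common base}

\begin{Definition}[$\rca$]
Fix one of the five spaces over a quasi-order $Q$. For $\bs a \in \Pf(Q)$, let
$B_{\bs a}$ consist of the points $X$ such that
\[
\bs a \subseteq X\da \quad\text{(in the three $\flat$ spaces)},
\qquad
\bs a \subseteq Q \setminus X\ua \quad\text{(in the two $\sharp$ spaces)}.
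\]
\end{Definition}

\begin{Lemma}[$\rca$]\label{lem-base}
The following hold in each of the five spaces over $Q$.
\begin{enumerate}[(i)]
\item If $\bs a \leq_Q^\flat \bs b$, then $B_{\bs b} \subseteq B_{\bs a}$.
\item There is a set $D \subseteq I \times \Pf(Q)$ such that
$U_i = \bigcup\{B_{\bs a} : (i,\bs a) \in D\}$ for all $i \in I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Item (i) holds because $X\da$ and $Q \setminus X\ua$ are both downward closed.

For (ii), in the first three spaces of the table we have
$U_{\bs a} = B_{\bs a}$. In $\upper(\Pf^\flat(Q))$, the set $U_E$ is upward
closed under $\leq_Q^\flat$ and $B_{\bs a} = \{X : \bs a \leq_Q^\flat X\}$, so
$U_E = \bigcup\{B_{\bs a} : \bs a \in U_E\}$. In $\upper(\Pf^\sharp(Q))$, we
have $X \in U_E$ exactly when every $\bs e \in E$ has an element outside
$X\ua$, so
$U_E = \bigcup\{B_{\bs a} : \bs a \text{ meets every } \bs e \in E\}$. In each
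case $D$ exists by $\Delta^0_1$ comprehension.
\end{proof}

\begin{Proposition}[$\rca$]\label{prop-good}
If $\Pf^\flat(Q)$ is a wqo, then the five spaces over $Q$ are Noetherian.
\end{Proposition}

\begin{proof}
Suppose that in one of the spaces $G_h \neq G_h^N$ for all $N$. With $D$ as in
Lemma~\ref{lem-base}, let
\[
L_N = \{\bs a : (\exists n<N)(\exists i \in h(n))((i,\bs a) \in D)\},
\]
so that the sets $L_N$ increase with $N$ and
$G_h^N = \bigcup_{\bs a \in L_N} B_{\bs a}$. Given $N$, there are $M>N$ and
$\bs b \in L_M$ with $B_{\bs b} \nsubseteq G_h^N$. By
Lemma~\ref{lem-base}~(i), no $\bs a \in L_N$ satisfies
$\bs a \leq_Q^\flat \bs b$. Thus every finite bad sequence contained in some
$L_N$ has a one-term extension of the same kind. This property of finite
sequences is $\Sigma^0_1$, so we obtain an infinite bad sequence in
$\Pf^\flat(Q)$ by search.
\end{proof}

\begin{Proposition}[$\rca$]\label{prop-bad}
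If $\Pf^\flat(Q)$ is not a wqo, then none of $\alex(\Pf^\flat(Q))$,
$\upper(\Ps^\flat(Q))$, $\upper(\Ps^\sharp(Q))$, and $\upper(\Pf^\sharp(Q))$
is Noetherian.
\end{Proposition}

\begin{proof}
In these four spaces $B_{\bs a}$ is a basic open set: its index is
$\{\{q\} : q \in \bs a\}$ in $\upper(\Pf^\sharp(Q))$ and $\bs a$ in the
others. Let $(\bs a_n)_{n \in \Nb}$ be bad in $\Pf^\flat(Q)$. By
\eqref{eq-escape}, it is enough to find, for each $n$, a finite set that lies
in $B_{\bs a_n}$ and in no $B_{\bs a_m}$ with $m<n$. In the $\flat$ spaces,
take $\bs a_n$. In the $\sharp$ spaces, take
$(\bigcup_{m<n} \bs a_m) \setminus \bs a_n\da$. This set lies in $B_{\bs a_n}$
because it is disjoint from $\bs a_n\da$. For $m<n$ it meets $\bs a_m$, since
$\bs a_m \nsubseteq \bs a_n\da$, and so it is not in $B_{\bs a_m}$.
\end{proof}

The remaining space cannot be added to this list. As noted at the end of
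\cite{FHMSV}, $\upper(\Pf^\flat(Q))$ is Noetherian when $Q$ is an infinite
antichain.

\subsection{Finite subsets of a well-quasi-order}

Arithmetical comprehension is used only in the next proof.

\begin{Proposition}[$\aca$]\label{prop-finite}
If $Q$ is a wqo, then so is $\Pf^\flat(Q)$.
\end{Proposition}

\begin{proof}
Let $(\bs a_n)_{n \in \Nb}$ be bad in $\Pf^\flat(Q)$. Call a finite bad
sequence $(q_j)_{j<k}$ in $Q$ \emph{viable} if the set
\[
S = \{n : (\forall j<k)(q_j \notin \bs a_n\da)\}
\]
is infinite. The set of viable sequences exists by arithmetical comprehension,
and it contains the empty sequence. Given a viable $(q_j)_{j<k}$, fix
$m \in S$. For each $n>m$, some element of $\bs a_m$ is outside $\bs a_n\da$.
By the infinite pigeonhole principle, which $\aca$ proves, a single
$q_k \in \bs a_m$ is outside $\bs a_n\da$ for infinitely many $n \in S$.
Moreover $q_j \nleq_Q q_k$ for $j<k$, because $m \in S$. Hence
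$(q_j)_{j \leq k}$ is viable, and we obtain an infinite bad sequence in $Q$ by
search.
\end{proof}

\section{The reversal}\label{sec-reversal}

We work with finite strings over $\{0,1,2\}$. We write $|\sigma|$ for the
length of $\sigma$, $\sigma c$ for $\sigma$ followed by the digit $c$,
$\alpha \res n$ for the first $n$ digits of $\alpha$, and $\sqsubseteq$ for
``is an initial segment of''. Say that $\sigma$ is \emph{to the left of}
$\tau$ if $\rho c \sqsubseteq \sigma$ and $\rho d \sqsubseteq \tau$ for some
string $\rho$ and digits $c<d$. This is a strict partial order. Unlike the
lexicographic order, it leaves a string incomparable with its proper
extensions.

\begin{Definition}[$\rca$]\label{def-Q}
Let $f \colon \Nb \to \Nb$ be an injection. Let
$\alpha_s \colon \Nb \to \{0,1\}$ be the characteristic function of
$\{f(k) : k<s\}$, and put
\[
Q_s = \{\alpha_s \res n : n \leq f(s)\} \cup
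      \{(\alpha_s \res n)2 : n \leq f(s)\},
\qquad
Q(f) = \bigcup_{s \in \Nb} Q_s .
\]
Order $Q = Q(f)$ by letting $\sigma \leq_Q \tau$ if $\sigma = \tau$ or
$\sigma$ is to the left of $\tau$.
\end{Definition}

To make the domain of $Q(f)$ exist in $\rca$, we code each of its strings
$\sigma$ by the pair $(\sigma,s)$, where $s$ is least with $\sigma \in Q_s$.
The set of these pairs is $\Delta^0_1$, and the codes of the members of $Q_s$
can be computed from $s$ and $f$. We identify strings with their codes.

We need one fact about the approximations. If $s \leq k<t$, then
$\alpha_s \leq \alpha_t$ pointwise, and the two differ at $f(k)$ because $f$
is injective. Considering their longest common initial segment, we get:
\begin{equation}\label{eq-split}
\text{if $s \leq k<t$, there is a $\rho$ with $|\rho| \leq f(k)$, \
$\rho 0 \sqsubseteq \alpha_s$, \ and \ $\rho 1 \sqsubseteq \alpha_t$.}
\end{equation}

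Think of a digit $0$ in position $n$ as a guess that $n$ is not in the range
of $f$. A string with a wrong guess is to the left of all but finitely many
members of $Q(f)$, so it cannot occur in an infinite bad sequence. This is the
content of the first lemma.

\begin{Lemma}[$\rca$]\label{lem-decode}
Let $f$ be an injection. If $Q(f)$ has an infinite bad sequence, then the
range of $f$ exists.
\end{Lemma}

\begin{proof}
Let $(\tau_i)_{i \in \Nb}$ be bad. Its terms are distinct, so no tail of it is
contained in a finite set. By $\Delta^0_1$ comprehension, it suffices to prove
that for all $n$,
\[
\forall k\,(f(k) \neq n) \iff \exists i\,(n<|\tau_i| \wedge \tau_i(n) = 0).
\]
Note that a string $\tau \in Q_s$ extends $\alpha_s \res (n+1)$ if
$|\tau|>n+1$ or if $\tau(n) = 0$.

If $n$ is not a value of $f$, then $\alpha_s(n) = 0$ for all $s$, so any
$\tau_i$ with $|\tau_i|>n+1$ has $\tau_i(n) = 0$.

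Conversely, suppose that $\tau_i(n) = 0$ and yet $f(k) = n$. Take $s$ with
$\tau_i \in Q_s$. Then $\alpha_s(n) = 0$, so $s \leq k$. Choose $j>i$ with
$|\tau_j|>n+1$ and $\tau_j \notin Q_0 \cup \dots \cup Q_k$, so that
$\tau_j \in Q_t$ for some $t>k$. The string $\rho$ given by \eqref{eq-split}
has length at most $n$, whence $\rho 0 \sqsubseteq \tau_i$ and
$\rho 1 \sqsubseteq \tau_j$. So $\tau_i \leq_Q \tau_j$, a contradiction.
\end{proof}

The digit $2$ is there for the second lemma: the string $\rho 2$ is above
every extension of $\rho 1$, but it is not above $\rho$.

\begin{Lemma}[$\rca$]\label{lem-witness}
Let $f$ be an injection, and let $Q = Q(f)$. Then $\upper(\Pf^\flat(Q))$ is
not Noetherian, and $\Pf^\flat(Q)$ is not a wqo.
\end{Lemma}

\begin{proof}
Define
\[
\bs a_s = \{\rho : |\rho| \leq f(s) \wedge \rho 0 \sqsubseteq \alpha_s\},
\qquad
\bs e_\rho = \{\rho \res n : n<|\rho|\} \cup \{\rho 2\},
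\qquad
E_s = \{\bs e_\rho : \rho \in \bs a_s\}.
\]
The set $\bs a_s$ and the members of $E_s$ are subsets of $Q_s$, and the
sequences $(\bs a_s)_{s \in \Nb}$ and $(E_s)_{s \in \Nb}$ exist by
$\Delta^0_1$ comprehension.

First, $\bs a_s \in U_{E_s}$. Indeed, let $\rho \in \bs a_s$. Each member of
$\bs e_\rho$ is a proper initial segment or a proper extension of $\rho$, and
so is incomparable with $\rho$ in $Q$. Hence
$\bs a_s \nleq_Q^\flat \bs e_\rho$.

Second, $\bs a_t \notin U_{E_s}$ for $t>s$. By \eqref{eq-split} with $k = s$,
there is a $\rho \in \bs a_s$ with $\rho 1 \sqsubseteq \alpha_t$. Let
$\sigma \in \bs a_t$. Since $\sigma 0$ and $\rho 1$ are both initial segments
of $\alpha_t$, either $\sigma$ is a proper initial segment of $\rho$, or
$\rho 1 \sqsubseteq \sigma$. In the first case $\sigma \in \bs e_\rho$, and in
the second $\sigma \leq_Q \rho 2$. Hence $\bs a_t \leq_Q^\flat \bs e_\rho$.

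Thus the indices $E_s$ satisfy \eqref{eq-escape}, and $\upper(\Pf^\flat(Q))$
is not Noetherian. As $U_{E_s}$ is upward closed under $\leq_Q^\flat$, the
same two facts show that $(\bs a_s)_{s \in \Nb}$ is bad.
\end{proof}

\begin{Theorem}\label{thm-main}
Over $\rca$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\aca$.
\item $\alex(\Pf^\flat(Q))$ is Noetherian for every wqo $Q$.
\item $\upper(\Pf^\flat(Q))$ is Noetherian for every wqo $Q$.
\item $\upper(\Pf^\sharp(Q))$ is Noetherian for every wqo $Q$.
\item $\upper(\Ps^\flat(Q))$ is Noetherian for every wqo $Q$.
\item $\upper(\Ps^\sharp(Q))$ is Noetherian for every wqo $Q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Propositions~\ref{prop-finite} and~\ref{prop-good}, (i) implies each of
(ii)--(vi).

Now assume any one of (ii)--(vi), and let $f \colon \Nb \to \Nb$ be an
injection. By Lemma~\ref{lem-witness} and Proposition~\ref{prop-bad}, none of
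the five spaces over $Q(f)$ is Noetherian. So $Q(f)$ is not a wqo, and the
range of $f$ exists by Lemma~\ref{lem-decode}. Lemma~\ref{lem-range} now gives
(i).
\end{proof}

Proposition~\ref{prop-finite} and Lemmas~\ref{lem-decode}
and~\ref{lem-witness} also show that $\aca$ is equivalent over $\rca$ to the
statement that $\Pf^\flat(Q)$ is a wqo for every wqo $Q$. Marcone
\cite[Theorem~5.10]{Mar05} proved this equivalence over $\rca$ together with
Ramsey's theorem for pairs, and the extra assumption was removed in
\cite[Theorem~2.5]{FHMSV}.

\end{document}
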